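# Zero-free regions for Langlands–Shahidi $L$-functions in the conductor aspect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds and zero-free regions near $\operatorname{Re}s=1$, polynomial in the conductor, for the Langlands–Shahidi $L$-functions attached to Levi subgroups of type $A$ in split groups. In the self-dual case we either stay off the real axis or assume that there are no poles near $s=1$. Applications include exterior cube and ninth symmetric power $L$-functions. For other Levi subgroups we reduce the problem to a lower bound for one Whittaker coefficient.

## 1. Introduction

Given an $L$-function attached to a cuspidal representation $\pi$, one would like to know how small it can be on the line $\operatorname{Re}s=1$ as $\pi$ varies. The basic estimate to ask for is
$$|L(1+it)|\ge \big(C(\pi)(2+|t|)\big)^{-A},\tag{1.1}$$
where $C(\pi)$ is the conductor and $A$ does not depend on $\pi$, together with a zero-free region of similar width.

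For Rankin–Selberg $L$-functions (1.1) is due to Brumley [B]. Much stronger bounds are now known if one factor is fixed, see [HT] and [T]. These proofs use auxiliary Dirichlet series with non-negative coefficients. For a representation $r$ of the dual group they require control of the $L$-function of $r\otimes\bar r$, which is rarely available.

For the $L$-functions in the constant terms of Eisenstein series there is another source of non-vanishing [Sh1]. Sarnak [Sa] made it quantitative by means of the Maass–Selberg relation. Gelbart, Lapid and Sarnak [GLS], [GL] then obtained a lower bound polynomial in $t$ for each fixed generic $\pi$. Their constants depend on $\pi$; see the introduction of [B], and [La, §5.4] for a later account. The method was refined in the $t$-aspect for certain Rankin–Selberg $L$-functions [GoL], and in the level aspect for Dirichlet $L$-functions [H]. As far as we know, (1.1) has remained open for the Langlands–Shahidi $L$-functions which are not accessible by Rankin–Selberg theory.

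We establish it for Levi subgroups of type $A$. Let $G$ be a split connected reductive group over a number field $F$, let $P=MN$ be a maximal parabolic subgroup, and let $r_1,\dots,r_\ell$ be the associated representations of $\hat M$. Let $S$ be a finite set of places containing the archimedean ones and those where $\pi$ ramifies. Write $\mathrm NS$ for the product of the norms of its finite places. Put $\epsilon=1$ if all the Euler products $L^S(s,\pi,r_j)$ are self-dual, and $\epsilon=0$ otherwise. Precise definitions are in Section 2.

Throughout, $s=\sigma+it$. A statement containing $\epsilon/|t|$ is made for $t\ne0$ if $\epsilon=1$, and for all $t$, with $\epsilon/|t|=0$, if $\epsilon=0$.

**Theorem 1.1.** *Assume that all simple factors of $M$ are of type $A$. There is a constant $A=A(G,F)$ such that the following hold for all cuspidal representations $\pi$ of $M(\mathbb A)$, all $S$ and all $j$.*

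1. *With $R=C(\pi)\,\mathrm NS\,(2+|t|)(1+\epsilon/|t|)$ one has*
$$|L^S(s,\pi,r_j)|\ge R^{-A}\qquad(\sigma\ge 1-R^{-A}).$$
2. *Let $0<\delta\le\frac14$, and suppose that none of the $L^S(s,\pi,r_i)$ has a pole in $(1-\delta,1+\delta)$. Then, with $R=C(\pi)\,\mathrm NS\,(2+|t|)/\delta$, the same inequality holds for $|\sigma-1|\le R^{-A}$ and all $t$.*

The theorem applies, for instance, to the exterior cube of $\mathrm{GL}_6$, $\mathrm{GL}_7$ and $\mathrm{GL}_8$. It also yields a bound for the ninth symmetric power of $\mathrm{GL}_2$ (Section 6). For arbitrary $M$ we obtain bounds from above and below in terms of the size of a Whittaker-normalized vector (Theorem 4.1). Outside type $A$ we do not prove that this size is polynomial in $C(\pi)$, and we do not treat non-split groups.

The obstacle to letting $\pi$ vary is the behaviour of the local intertwining operators and Jacquet integrals at ramified and archimedean places. We avoid it by using a single section supported in the big cell, for which these integrals are elementary. We also work only to the right of the unitary axis. There the Maass–Selberg relation gives a bound independent of $\pi$ (Section 3), and no functional equation is needed. The bound blows up like $\sigma^{-1/2}$, which is slow enough to allow a passage to the boundary (Section 4). In Section 5 we construct the required vector in type $A$.

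## 2. Langlands–Shahidi $L$-functions

Let $\mathcal O$ be the ring of integers of $F$ and $\mathbb A$ its adele ring. Let $\psi=\psi_{\mathbb Q}\circ\operatorname{Tr}$ be the standard character of $F\backslash\mathbb A$. For a unipotent group $V$ we give $[V]=V(F)\backslash V(\mathbb A)$ volume one. The letter $A$ denotes a positive constant which depends only on $G$ and $F$ and may change from line to line.

Fix a Chevalley model of $G$, with maximal torus $T$ and simple roots $\Pi$. Let $P=MN$ correspond to $\Pi_M=\Pi\setminus\{\alpha\}$, and let $\bar N$ be opposite to $N$. Let $U_M$ be the standard maximal unipotent subgroup of $M$. Its standard generic character $\psi_M$ is $\psi$ applied to the sum of the simple root coordinates. Let $K$ be the standard maximal compact subgroup of $G(\mathbb A)$. For $q\in\mathbb N$ let $K(q)\subset G(\hat{\mathcal O})$ and $K_M(q)\subset M(\hat{\mathcal O})$ be the principal congruence subgroups.

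Write $M(\mathbb A)=M(\mathbb A)^1\times Z_M^+$ as usual. By a *cuspidal representation* we mean an irreducible subspace $\pi$ of $L^2_{\rm cusp}(Z_M^+M(F)\backslash M(\mathbb A))$. Triviality on $Z_M^+$ only fixes the origin of the variable $t$.

### 2.1. The Euler products

Let $\varpi$ be the fundamental weight of $\alpha$, taken in the span of the roots. Call $\langle\varpi,\beta^\vee\rangle$ the *degree* of a coroot $\beta^\vee$. The positive degrees which occur are $1,\dots,\ell$. The representation $r_j$ is the adjoint action of $\hat M$ on the sum of the root spaces of $\hat G$ of degree $j$.

Suppose $\pi_v$ is the unramified constituent of the representation induced from a character $\chi_v$ of $T(F_v)$, and let $p_v$ be a uniformizer. Then
$$L_v(s,\pi,r_j)=\prod_{\deg\beta^\vee=j}\big(1-\chi_v(\beta^\vee(p_v))\,\mathrm Nv^{-s}\big)^{-1},\qquad L^S=\prod_{v\notin S}L_v .$$
As $\pi_v$ is unitary, its spherical function is bounded, and therefore
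$$|\chi_v(\beta^\vee(p_v))|\le \mathrm Nv^{A}.\tag{2.1}$$
So the product converges in a half-plane independent of $\pi$. It continues meromorphically to $\mathbb C$, see [L] and [Sh3]. We call it *self-dual* if for almost all $v$ the multiset of numbers $\chi_v(\beta^\vee(p_v))$, $\deg\beta^\vee=j$, is stable under inversion. This defines $\epsilon$.

An element $w$ of the Weyl group with $w\varpi=-\varpi$ reverses degrees. Hence
$$w\Pi_M=\Pi_M,\quad w\varpi=-\varpi,\quad w\pi\simeq\pi\quad\Longrightarrow\quad\epsilon=1.\tag{2.2}$$

The next lemma is the split case of Shahidi's induction, see [Sh2, §4] and [A2].

**Lemma 2.1.** *For $1\le k\le\ell$ there is a split group $G_k$ in which $M$ is the Levi subgroup of a standard maximal parabolic subgroup. The associated fundamental weight is $\varpi/k$ and the associated representations are $r_k,r_{2k},\dots$. Moreover $\dim G_k\le\dim G$, and the Weyl group of $G_k$ is contained in that of $G$.*

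*Proof.* Take the coroots whose degree is divisible by $k$, the corresponding roots, and the character and cocharacter lattices of $T$. They form a root datum, which defines $G_k$. In the induced positive system the elements of $\Pi_M$ remain simple. Since the degree $k$ occurs, there is exactly one further simple coroot, and it has degree $k$. The assertions follow. ∎

### 2.2. The conductor

Let $\mathfrak m$ be the Lie algebra of $M(F_\infty)$. Let $\Delta=-\sum X_i^2$ for a basis of $\mathfrak m$ which is orthonormal for a Cartan inner product. We define $C(\pi)$ as the least value of $q(2+\lambda)$, where $q\in\mathbb N$ and $\lambda$ is an eigenvalue of $\Delta$ on $\pi^{K_M(q)}$. This is a variant of the Sobolev conductor of [MV].

For $\mathrm{GL}_n$ it is bounded by a fixed power of the usual analytic conductor. To see this, take the new vector at the finite places and a lowest $K$-type at infinity.

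## 3. Generalities on Eisenstein series

For a smooth vector $\varphi\in\pi$ put
$$W(\varphi)=\int_{[U_M]}\varphi(u)\overline{\psi_M(u)}\,du,\qquad \|\varphi\|_d=\sum_X\|X\varphi\| .$$
Here $d=\dim G(F_\infty)$, and $X$ runs through a fixed basis of $\mathcal U(\mathfrak m)_{\le d}$. Let $S(q)$ consist of the archimedean places and the places dividing $q$.

**Hypothesis W$(q,Q)$.** *The integer $q$ is divisible by the discriminant of $F$, and $Q\ge\max(q,2)$. There is a smooth $K_M(q)$-fixed vector $\varphi\in\pi$ with $W(\varphi)=1$ and $\|\varphi\|_d\le Q$.*

In this section $G$ may be replaced by any of the groups $G_k$. The value of $\epsilon$ is always the one defined by the original group; by Lemma 2.1, the implication (2.2) remains valid. We set
$$\mathcal D=\{\sigma>0\}\ \text{ if }\epsilon=0,\qquad \mathcal D=\{\sigma>0,\ t\ne0\}\ \text{ if }\epsilon=1 .$$
Using (2.1) we fix $\sigma_1\ge2$, independent of $\pi$ and $S$, such that $\frac12\le|L^S(s,\pi,r_j)|\le2$ for $\sigma\ge\sigma_1$.

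### 3.1. A bound independent of the representation

Let $\mathcal H$ be the Hilbert space of functions $f$ on $N(\mathbb A)M(F)Z_M^+\backslash G(\mathbb A)$ such that $m\mapsto f(mk)$ lies in $\pi$ for almost all $k\in K$. Its norm is given by $\|f\|^2=\int_K\|f(\cdot\,k)\|^2dk$. Let $H$ be the Iwasawa projection for $P$ and $\rho$ the half sum of the roots of $N$. Put
$$f_s=e^{\langle s\varpi+\rho,H\rangle}f,\qquad E(g,f_s)=\sum_{\gamma\in P(F)\backslash G(F)}f_s(\gamma g).$$
For large $\sigma$, unfolding shows that the series defines a continuous map $\mathcal H\to L^1_{\rm loc}(G(\mathbb A))$.

**Lemma 3.1.** *Let $\Omega\subset G(\mathbb A)$ be compact. The maps $f\mapsto E(\cdot,f_s)$ continue to a holomorphic family of bounded operators $\mathcal H\to L^2(\Omega)$ for $s\in\mathcal D$. For $\sigma\le\sigma_1$ their norm is at most*
$$c\,\sigma^{-1/2}(1+\epsilon\sigma/|t|),$$
*with $c$ independent of $\pi$.*

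*Proof.* Let $f$ be $K$-finite, so that the series has a meromorphic continuation [MW, IV.1]. Choose a sufficiently regular truncation parameter, so large that Arthur's truncation $\Lambda$ does not change functions on $\Omega$. This choice depends only on $G$, $F$ and $\Omega$.

Let $w$ be the non-trivial Weyl element with $w\Pi_M\subset\Pi$, and let $M(w,s)$ be the global intertwining operator. The Maass–Selberg relation [A1, §4] states that, for $t\neq0$ and away from poles,
$$c_0\|\Lambda E(\cdot,f_s)\|^2=\frac{x^2-y^2}{2\sigma}+z,\qquad x=e^{\sigma T_1}\|f\|,\quad y=e^{-\sigma T_2}\|M(w,s)f\| .$$
Here $c_0>0$ depends only on the measures, and $T_1,T_2$ only on the truncation parameter. The term $z$ is absent unless $w\Pi_M=\Pi_M$. In that case $T_1=T_2$ and
$$z=t^{-1}\operatorname{Im}\big(e^{2itT_1}\langle f,M(w,s)f\rangle\big).$$
The inner product vanishes unless $w\pi\simeq\pi$. Thus $|z|\le\epsilon xy/|t|$ by (2.2). Maximizing over $y$ gives
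$$c_0\|\Lambda E(\cdot,f_s)\|^2\le\frac{x^2}{2\sigma}\Big(1+\frac{\epsilon\sigma^2}{t^2}\Big).$$
This proves the estimate for $K$-finite $f$ and shows that there are no poles in $\mathcal D$. The bound is locally uniform on $\mathcal D$, so the general case follows by density. ∎

### 3.2. A section supported in the big cell

Sections of the following kind are a familiar tool in the local theory of Rallis and Shahidi, see [Sh3]. We use one globally and keep track of its size.

**Proposition 3.2.** *Assume Hypothesis W$(q,Q)$ and write $L_j(s)=L^{S(q)}(s,\pi,r_j)$. The functions*
$$\prod_j\frac{L_j(js)}{L_j(1+js)}\qquad\text{and}\qquad\prod_j\frac1{L_j(1+js)}$$
*are holomorphic on $\mathcal D$. For $\sigma\le\sigma_1$ they are bounded by*
$$\big(Q(2+|t|)\big)^A\,\sigma^{-1/2}(1+\epsilon\sigma/|t|).\tag{3.1}$$

*Proof.* The group $V=U_M\bar N$ is a maximal unipotent subgroup of $G$. Its simple roots are those in $\Pi_M$ and one root $\beta$ of $\bar N$. Define two characters of $[V]$ by
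$$\theta_0(u\bar n)=\psi_M(u),\qquad\theta_1(u\bar n)=\psi_M(u)\psi(\bar n_\beta).$$
Normalize the Haar measures so that $\bar N(\mathcal O_v)$ has volume one at all finite places. Fix $\phi\in C_c^\infty(\bar N(F_\infty))$, non-negative and of integral one, with $\operatorname{Re}\theta_1\ge\frac12$ on its support.

With $\varphi$ from the hypothesis, put
$$\Phi_s(nm\bar nk)=e^{\langle s\varpi+\rho,H(m)\rangle}\varphi(m)\phi(\bar n)$$
for $n\in N(\mathbb A)$, $m\in M(\mathbb A)$, $\bar n\in\bar N(F_\infty)$ and $k\in K(q)$. Put $\Phi_s=0$ elsewhere. This is well defined because $K_M(q)$ fixes $\varphi$. It is smooth, and it equals $f(s)_s$ for an entire function $s\mapsto f(s)\in\mathcal H$.

*Size of the Eisenstein series.* For $X$ in the Lie algebra $\mathfrak g$ of $G(F_\infty)$ we have $\bar n\exp(X)=\exp(\operatorname{Ad}(\bar n)X)\bar n$. Decompose $\operatorname{Ad}(\bar n)X$ along $\mathfrak n\oplus\mathfrak m\oplus\bar{\mathfrak n}$ and iterate. It follows that, for $X\in\mathcal U(\mathfrak g)_{\le d}$, the function $X\Phi_s$ is a finite sum of functions of the same shape as $\Phi_s$, with $\varphi$ and $\phi$ replaced by $p(s)Y\varphi$ and $\phi'$. Here $p$ is a polynomial of degree at most $d$, $Y\in\mathcal U(\mathfrak m)_{\le d}$ and $\phi'\in C_c^\infty(\bar N(F_\infty))$. None of these depends on $\pi$ or $q$.

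If an element of $K$ lies in the support of $\Phi_s$, it has a decomposition as above with $m$ in a fixed compact set. Since $\pi$ is unitary, the element of $\mathcal H$ corresponding to $X\Phi_s$ has norm $O(Q(2+|t|)^d)$ for $0<\sigma\le\sigma_1$.

The distributional identity $XE(\cdot,\Phi_s)=E(\cdot,X\Phi_s)$ holds for large $\sigma$, hence on $\mathcal D$. Also $E(\cdot,\Phi_s)$ is invariant under $K(q)$, whose index in $G(\hat{\mathcal O})$ is at most $q^A$. By Lemma 3.1 and the Sobolev embedding, $E(\cdot,\Phi_s)$ is therefore continuous, is holomorphic in $s\in\mathcal D$, and is bounded on the compact set $[V]$ by (3.1).

*Two Fourier coefficients.* Let $\sigma$ be large. The big cell $P\bar N$ is stable under right multiplication by $V$. By the support of $\Phi_s$ at infinity, only the cosets $P(F)\gamma$ with $\gamma\in\bar N(F)$ contribute to $E(x,\Phi_s)$ for $x\in V(\mathbb A)$. Unfolding gives, for $i=0,1$,
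$$\int_{[V]}E(x,\Phi_s)\overline{\theta_i(x)}\,dx=\int_{\bar N(\mathbb A)}\mathcal W_s(\bar n)\overline{\theta_i(\bar n)}\,d\bar n,\tag{3.2}$$
where
$$\mathcal W_s(g)=\int_{[U_M]}\Phi_s(ug)\overline{\psi_M(u)}\,du .$$
At $v\mid q$ we use the Iwahori factorization of $K(q)$. At $v\notin S(q)$ we use the uniqueness of spherical Whittaker functions. Since $W(\varphi)=1$, we obtain
$$\mathcal W_s(\bar n)=\phi(\bar n_\infty)\prod_{v\mid q}\mathbf 1_{K(q)_v}(\bar n_v)\prod_{v\notin S(q)}\mathcal W^\circ_{s,v}(\bar n_v).$$
Here $\mathcal W^\circ_{s,v}(nmk)=e^{\langle s\varpi+\rho,H(m)\rangle}W_v^\circ(m)$, and $W_v^\circ$ is the spherical Whittaker function of $\pi_v$ with $W_v^\circ(1)=1$.

For $v\notin S(q)$ the formulas of Gindikin–Karpelevich and Casselman–Shalika (see [L], [CS], [Sh3]) read
$$\int_{\bar N(F_v)}\mathcal W^\circ_{s,v}=\prod_j\frac{L_v(js,\pi,r_j)}{L_v(1+js,\pi,r_j)},\qquad\int_{\bar N(F_v)}\mathcal W^\circ_{s,v}\,\overline{\theta_1}=\prod_j\frac1{L_v(1+js,\pi,r_j)}.$$
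The characters $\theta_i$ are trivial on $\bar N(\hat{\mathcal O})$. So the places in $S(q)$ contribute to (3.2) the constant
$$q^{-[F:\mathbb Q]\dim N}\int\phi\,\overline{\theta_i},$$
whose absolute value is at least $Q^{-A}$. The resulting two identities continue to $\mathcal D$, and the bound for $E$ on $[V]$ completes the proof. ∎

## 4. Bounds under Hypothesis W

In this section $M$ is of arbitrary type.

**Theorem 4.1.** *Assume Hypothesis W$(q,Q)$. Put $L_j(s)=L^{S(q)}(s,\pi,r_j)$ and $R=Q(2+|t|)(1+\epsilon/|t|)$. Then for all $j$:*

1. *$|L_j(s)|\le R^A$ for $\sigma\ge\frac12$.*
2. *$|L_j(s)|\ge R^{-A}$ for $\sigma\ge1-R^{-A}$.*
3. *Let $0<\delta\le\frac14$ and suppose that no $L_i$ has a pole in $(1-\delta,1+\delta)$. Put $\tau=Q(2+|t|)/\delta$. Then $\tau^{-A}\le|L_j(s)|\le\tau^A$ for $|\sigma-1|\le\tau^{-A}$.*

*Proof.* Set $L_j=1$ for $j>\ell$. For $1\le k\le\ell$ put
$$D_k(z)=\prod_{\nu\ge1}L_{\nu k}(1+\nu z),\qquad I_k(z)=D_k(z)^{-1}\prod_{\nu\ge1}L_{\nu k}(\nu z).$$
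Proposition 3.2 for $G_k$ shows that, for $z=x+iy\in\mathcal D$ with $x\le\sigma_1$,
$$|D_k(z)|^{-1}+|I_k(z)|\le\big(Q(2+|y|)\big)^A\,x^{-1/2}(1+\epsilon x/|y|).\tag{4.1}$$

*Step 1: separation of the factors.* We claim that, for $s\in\mathcal D$,
$$|L_k(s)|\le R^A\quad(\sigma\ge\tfrac34),\qquad|L_k(s)|^{-1}\le R^A\quad(\sigma\ge\tfrac32).\tag{4.2}$$
We argue by descending induction on $k$, using the identities
$$L_k(s)=I_k(s)\,L_k(1+s)\prod_{\nu\ge2}\frac{L_{\nu k}(1+\nu s)}{L_{\nu k}(\nu s)},\tag{4.3}$$
$$L_k(1+z)^{-1}=D_k(z)^{-1}\prod_{\nu\ge2}L_{\nu k}(1+\nu z).\tag{4.4}$$
Note that replacing $t$ by $\nu t$ increases $R$ by a factor of at most $\nu$.

For $\frac34\le\sigma\le\sigma_1$ and $\nu\ge2$ we have $\nu\sigma\ge\frac32$. So (4.1), (4.3) and the induction hypothesis give $|L_k(s)|\le R^A|L_k(1+s)|$. A bounded number of repetitions takes us into the half-plane $\sigma\ge\sigma_1$. This proves the first bound. The second follows from (4.4) with $\operatorname{Re}z\ge\frac12$.

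In particular, all poles of the $L_k$ in $\sigma\ge\frac34$ are real, and there are none if $\epsilon=0$.

*Step 2: upper bounds on discs.* Fix $t\in\mathbb R$ and $0<\delta\le\frac14$ such that no $L_j$ has a pole in the disc $|s-1-it|<\delta$. Put $\tau=Q(2+|t|)/\delta$. As the poles are real, there is none in the discs $|s-1-i\nu t|<\delta$, $\nu\ge1$, either. We claim that
$$|L_j(s)|\le\tau^A\qquad(|s-1-i\nu t|\le\delta/8,\ \ 1\le\nu\le\ell).\tag{4.5}$$

If $|\nu t|\ge\delta/4$, then $|\operatorname{Im}s|\ge\delta/8$ and (4.2) applies. Otherwise $L_j$ is holomorphic on $|s-1|\le\delta/2$, and the disc in (4.5) lies in $|s-1|\le3\delta/8$. The polynomial $p(s)=(s-1)^2-\delta^2/4$ satisfies $|p(s)|=\delta|\operatorname{Im}s|$ on the circle $|s-1|=\delta/2$. By (4.2) there is a fixed integer $n$ such that $|p^nL_j|\le Q^A$ on this circle, and hence inside it. Since $|p(s)|\ge7\delta^2/64$ for $|s-1|\le3\delta/8$, the claim follows.

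*Step 3: passage to the boundary.* By (4.5), the function $D_k$ is holomorphic and bounded by $\tau^A$ on $|z-it|\le\delta/(8\ell)$. For $0<\eta\le1$ put
$$z_\eta=it+\eta(1\pm i),$$
with the sign of $t$ (either sign if $t=0$). Then $0<\operatorname{Re}z_\eta\le|\operatorname{Im}z_\eta|$. By Cauchy's estimate and (4.1) there is a number $B=\tau^A\ge16\ell/\delta$ such that
$$|D_k'(z)|\le B\quad(|z-it|\le1/B),\qquad|D_k(z_\eta)|\ge\eta^{1/2}/B\quad(0<\eta\le1).$$
Choose $\eta=(6B^2)^{-2}$. For $|z-it|\le\eta$ we have $|z-z_\eta|\le3\eta$, and thus
$$|D_k(z)|\ge\frac{\eta^{1/2}}B-3\eta B=\frac1{12B^3}.$$
With (4.4) and (4.5) this gives
$$\tau^{-A}\le|L_k(s)|\le\tau^A\qquad(|s-1-it|\le\eta).\tag{4.6}$$

*Step 4: conclusion.* Under the assumption in (3), Step 2 applies to every $t$, and (4.6) is the assertion.

For (2), take $\delta=\frac14$ if $\epsilon=0$ and $\delta=\min(|t|,\frac14)$ if $\epsilon=1$. Then $\tau\le4R$, and (4.6) covers the range $|\sigma-1|\le\eta$, where $\eta\ge R^{-A}$. For $1+\eta\le\sigma\le\sigma_1$, the relations (4.1), (4.2) and (4.4) give $|L_k(s)|^{-1}\le R^A\eta^{-1/2}$. The range $\sigma\ge\sigma_1$ is trivial.

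Finally, for $\frac12\le\sigma\le\frac34$ the denominators in (4.3) are evaluated in $\operatorname{Re}(\nu s)\ge1$. So (1) follows from (2), (4.1) and (4.2). ∎

**Remark 4.2.** Every $\pi$ on which $W\ne0$ satisfies Hypothesis W for some $q$ and $Q$. For split groups we thus recover the polynomial bound of [GLS], [GL] in the range $|t|\ge1$, with an exponent independent of $\pi$.

The bound is also uniform under twists. Fix a rational character $\mu$ of $M$, and let $\chi$ be a Hecke character trivial on $\mathbb R_{>0}$. The vector $\varphi\cdot(\chi\circ\mu)$ shows that $\pi\otimes(\chi\circ\mu)$ satisfies Hypothesis W with $Q$ replaced by $(Q\,C(\chi))^A$, where $A$ may now depend on $\mu$. Hence Theorem 4.1 is polynomial in the conductor of $\chi$ for Levi subgroups of every type.

## 5. Verification of Hypothesis W in type $A$

We now assume that the simply connected cover of the derived group of $M$ is $\prod\mathrm{SL}_{n_i}$. The group $\prod\mathrm{GL}_{n_i}(F)$ acts on $M$ through the adjoint group.

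**Proposition 5.1.** *Given $\pi$ and $S$, there are a cuspidal representation $\pi'$ and numbers $q\le Q\le(C(\pi)\,\mathrm NS)^A$ with the following properties:*

- *$\pi'$ satisfies Hypothesis W$(q,Q)$;*
- *$S\subset S(q)$, and $\pi'_v\simeq\pi_v$ for all $v\notin S(q)$.*

We write $a\preceq b$ for $a\le(C(\pi)\,\mathrm NS)^Ab$. In this section $A$ may also depend on a differential operator which occurs in the formula. Only finitely many of these are needed.

A smooth function $\varphi$ on $M(\mathbb A)$ is *controlled* if it is right invariant under some $K_M(q)$ with $q\preceq1$, and $\sup|X\varphi|\preceq1$ for each $X\in\mathcal U(\mathfrak m)$.

An adelic matrix $g$ is *small* if the archimedean entries of $g^{\pm1}$ have absolute value $\preceq1$, and the finite entries have a common denominator $q'\in\mathbb N$ with $q'\preceq1$. For $M$ we use a fixed integral matrix realization. Control is preserved under right translation by small elements of $M(\mathbb A)$, and under the action of small elements of $\prod\mathrm{GL}_{n_i}(F)$. Indeed, these operations multiply the level by a fixed power of $q'$, and they act on $\mathfrak m$ with norm $\preceq1$.

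We shall use an elementary Fourier estimate twice. Let $h$ be a smooth function on $(F\backslash\mathbb A)^r$ with mean zero, invariant under $(q\hat{\mathcal O})^r$. Suppose that its archimedean derivatives of some order $\kappa\ge r[F:\mathbb Q]+2$ are bounded by $b$. The Fourier coefficients
$$\hat h(\xi)=\int h(y)\overline{\psi(\xi y)}\,dy$$
are supported on the non-zero points of $(q\operatorname{disc}F)^{-1}\mathcal O^r$, and $|\hat h(\xi)|\ll b|\xi|^{-\kappa}$. Hence
$$\sum_\xi|\hat h(\xi)|\ll bq^\kappa,\qquad\sum_{|\xi|\ge Z}|\hat h(\xi)|\ll bq^\kappa/Z\quad(Z\ge1).\tag{5.1}$$

**Lemma 5.2.** *The space $\pi$ contains a controlled function $\varphi$ with $|\varphi(1)|\succeq1$.*

*Proof.* We make the rapid decay of cusp forms [MW, I.2] quantitative. Let $\varphi_0$ be a unit eigenvector of $\Delta$ which realizes $C(\pi)$. Its level is $\preceq1$. The elliptic estimate for $\Delta$ gives $\|X\varphi_0\|\preceq1$ for each $X$.

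By reduction theory, $M(\mathbb A)=Z_M^+M(F)\,\mathfrak A\,\Omega$ with $\Omega$ compact. Here $\mathfrak A$ consists of the elements $a\in Z_T^+\cap M(\mathbb A)^1$ with $\beta(a)\ge c_0>0$ for all $\beta\in\Pi_M$. Let $|a|$ be the maximum of $1$ and the numbers $\beta(a)$. The entries of $a^{\pm1}$ are $O(|a|^A)$.

For a fixed compact set $\Omega'$, it follows that $a\Omega'a^{-1}$ contains $O(|a|^A)$ elements of $M(F)$. The Sobolev embedding therefore gives
$$|X\varphi_0(ax)|\preceq|a|^{A_0}\qquad(a\in\mathfrak A,\ x\in\Omega'),\tag{5.2}$$
with $A_0$ independent of $X$.

Suppose that $|a|=\beta(a)>1$. Let $Y_\beta$ be the unipotent radical of the maximal parabolic subgroup of $M$ attached to $\beta$. It is a vector group, and each of its roots is $\gg|a|$ on $a$. For $x\in\Omega$ consider the function $h(y)=X\varphi_0(yax)$ on $[Y_\beta]$. It has mean zero by cuspidality, and its level is $\preceq1$.

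For $y$ in a fixed compact set, $a^{-1}ya$ stays bounded. Moving derivatives in $y$ to the right of $ax$ and using (5.2), we find that the derivatives of $h$ of order $\kappa$ are $\preceq|a|^{A_0-\kappa}$. With a fixed large $\kappa$, the estimate (5.1) yields
$$|X\varphi_0(ax)|\preceq|a|^{-1}\qquad(a\in\mathfrak A,\ x\in\Omega).$$
For $|a|=1$ this is already contained in (5.2). In particular, $\varphi_0$ is controlled.

As $\|\varphi_0\|=1$ and the quotient has finite volume, there is a point $g=ax$ with $|\varphi_0(g)|\gg1$. Then $|a|\preceq1$, so $g$ is small. We take $\varphi=\varphi_0(\cdot\,g)$. ∎

*Proof of Proposition 5.1.* We follow the Fourier expansion of Piatetski-Shapiro and Shalika, retaining one large term at each step.

Identify $U_M$ with the product of the upper triangular unipotent groups in the $\mathrm{SL}_{n_i}$. Adjoin its columns one at a time, factor by factor, and from right to left in each factor. This gives a chain $1=V_0\subset V_1\subset\dots\subset U_M$ of normal subgroups. Put
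$$W_i(\varphi)=\int_{[V_i]}\varphi(v)\overline{\psi_M(v)}\,dv .$$
Suppose that $\varphi$ is a controlled vector in a cuspidal representation, with $|W_i(\varphi)|\succeq1$. For $i=0$ such a vector is provided by Lemma 5.2.

Write $V_{i+1}=V_iY$, where $Y\simeq\mathbb G_a^r$ is column $r+1$ of a factor $\mathrm{SL}_n$. Consider
$$h(y)=\int_{[V_i]}\varphi(vy)\overline{\psi_M(v)}\,dv\qquad(y\in[Y]).$$
The group $V_{i+1}$ contains, as a normal subgroup, the unipotent radical of the parabolic subgroup of type $(r,n-r)$. The character of $V_{i+1}$ which equals $\psi_M$ on $V_i$ and is trivial on $Y$ is trivial on this radical. Hence $h$ has mean zero.

The level and the derivatives of $h$ are $\preceq1$, and $|h(0)|\succeq1$. By (5.1) there is a number $Z\preceq1$ for which the frequencies $|\xi|\ge Z$ contribute at most $|h(0)|/2$ to $h(0)$. The number of remaining frequencies is $\preceq1$. So there is a row vector $\xi\ne0$, with size and denominator $\preceq1$, such that
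$$|\hat h(\xi)|\succeq1 .$$

Complete $\xi$ by standard basis vectors to a matrix $\gamma\in\mathrm{GL}_r(F)$ with last row $\xi$. Its determinant is, up to sign, a non-zero coordinate of $\xi$. Taking the norm of this coordinate to $\mathbb Q$ shows that its inverse also has size and denominator $\preceq1$. Thus $\gamma$ is small.

Let $\iota$ be the automorphism of $M$ induced by $\operatorname{diag}(\gamma,1_{n-r})$. It preserves $V_i$ and $\psi_M|_{V_i}$, and it acts on $Y$ by $y\mapsto\gamma y$. So $\psi_M(\iota(y))=\psi(\xi y)$, and a change of variables gives
$$W_{i+1}(\varphi\circ\iota^{-1})=\hat h(\xi).$$
The function $\varphi\circ\iota^{-1}$ is controlled and lies in the cuspidal representation obtained by transport with $\iota$.

If $\gamma\in\mathrm{GL}_r(\mathcal O_v)$, then at $v$ the automorphism $\iota$ is the product of conjugation by an element of $M(\mathcal O_v)$ and conjugation by an integral point of the adjoint torus. By the Cartan decomposition it acts trivially on the spherical Hecke algebra. Hence it does not change an unramified component at $v$.

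After a bounded number of steps we reach a controlled vector $\varphi$ in a cuspidal representation $\pi'$ with $|W(\varphi)|\succeq1$. We divide it by $W(\varphi)$, so that $W(\varphi)=1$ and $\|\varphi\|_d\preceq1$. Finally, let $q$ be the product of the level of $\varphi$, the absolute discriminant of $F$, the integer $\mathrm NS$, and the denominators of the matrices $\gamma^{\pm1}$ which were used. Then $q\preceq1$, and the assertions follow. ∎

*Proof of Theorem 1.1.* Let $\pi'$, $q$ and $Q$ be as in Proposition 5.1. Then $\pi$ and $\pi'$ have the same $\epsilon$, and
$$L^S(s,\pi,r_j)=L^{S(q)}(s,\pi',r_j)\prod_{v\in S(q)\setminus S}L_v(s,\pi,r_j).$$
By (2.1), the finite product has absolute value at least $q^{-A}$ for $\sigma\ge0$. Its reciprocal is entire, so every pole of $L^{S(q)}(s,\pi',r_j)$ is a pole of $L^S(s,\pi,r_j)$. The theorem now follows from Theorem 4.1 (2) and (3). ∎

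## 6. Examples

Write $\mathrm{st}_n$, $\wedge^k_n$ and $\mathrm{Sym}^k_n$ for the standard representation of $\mathrm{GL}_n(\mathbb C)$ and its exterior and symmetric powers. Consider the following representations $r$.

| $r$ | Type of $\hat G$ |
|---|---|
| $\wedge^3_n$, $\;n=6,7,8$ | $E_n$ |
| $\mathrm{st}_2\otimes\wedge^2_n$, $\;n=5,6,7$ | $E_{n+1}$ |
| $\mathrm{st}_n\otimes\wedge^2_5$, $\;n=3,4$ | $E_{n+4}$ |
| $\mathrm{st}_2\otimes\mathrm{st}_3\otimes\mathrm{st}_n$, $\;n=3,4,5$ | $E_{n+3}$ |
| $\mathrm{Sym}^2_n$, $\;n\ge2$ | $C_n$ |
| $\wedge^2_n$, $\;n\ge4$ | $D_n$ |

Below, all central characters and Hecke characters are trivial on $\mathbb R_{>0}$. The set $S$ consists of the archimedean places and the places where the data ramify.

**Corollary 6.1.** *Let $r$ be a representation of $\prod\mathrm{GL}_{n_i}(\mathbb C)$ from the table. Let $\pi=\boxtimes\,\pi_i$ be a cuspidal representation of $\prod\mathrm{GL}_{n_i}(\mathbb A)$, and let $\chi$ be a Hecke character. Let $C$ be the product of the analytic conductors of $\chi$ and the $\pi_i$. Then*
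$$|L^S(s,\pi,r\otimes\chi)|\ge R^{-A}\qquad(\sigma\ge1-R^{-A})$$
*with $R=C(2+|t|)(1+1/|t|)$ and $t\ne0$. If the Euler product is not self-dual, the same holds for all $t$ with $R=C(2+|t|)$. The constant $A$ depends only on $r$ and $F$.*

*Proof.* It suffices to find $G$ with $M=\prod\mathrm{GL}_{n_i}\times\mathrm{GL}_1$ and $r_1=r\otimes\mathrm{st}_1$. Let $\beta$ be the lowest weight of $r\otimes\mathrm{st}_1$. Its pairings with the simple coroots of $\hat M$ are the Cartan integers of the indicated Dynkin diagram, with $\beta$ as the additional node.

The simple roots of $\hat M$ are part of a basis of its character lattice. Hence there is a cocharacter $\beta^\vee$ which has the prescribed pairings with them. Adding a cocharacter of the factor $\mathrm{GL}_1$, we arrange that $\langle\beta,\beta^\vee\rangle=2$. These simple roots and coroots have a Cartan matrix of finite type, and so they define $\hat G$. Its degree one part is the irreducible representation of $\hat M$ with lowest weight $\beta$. Now apply Theorem 1.1 to $\pi\boxtimes\chi$. ∎

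**Corollary 6.2.** *Let $\pi$ be a cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ which is not dihedral, tetrahedral or octahedral, and let $\chi$ be a Hecke character. Let $C$ be the product of their analytic conductors. Then, for $t\ne0$ and $R=C(2+|t|)(1+1/|t|)$,*
$$|L^S(s,\pi,\mathrm{Sym}^9\otimes\chi)|\ge R^{-A}\qquad(\sigma\ge1-R^{-A}).$$

*Proof.* By [KS1], [K] and [KS2], the lifts $\pi_3=\mathrm{Sym}^3\pi$ and $\pi_4=\mathrm{Sym}^4\pi$ exist, are cuspidal, and are compatible with the local Langlands correspondence. Their analytic conductors are therefore at most $C^A$. Let $\omega$ be the central character of $\pi$.

As in [KS2], we use $\wedge^2\mathrm{Sym}^4=\mathrm{Sym}^6\otimes\det\oplus\,\mathrm{Sym}^2\otimes\det^3$ and the Clebsch–Gordan formula. They give
$$L^S(s,\pi,\mathrm{Sym}^9\otimes\chi)=\frac{L^S(s,\pi_3\boxtimes\pi_4,\ \mathrm{st}_4\otimes\wedge^2_5\otimes\chi\omega^{-1})}{L^S(s,\pi_3\times\pi_4\otimes\chi\omega)\;L^S(s,\pi\times\pi_4\otimes\chi\omega^2)}.$$
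The numerator is bounded below by Theorem 1.1, applied to the group constructed in the proof of Corollary 6.1. The two Rankin–Selberg $L$-functions are entire. They are bounded by $R^A$ for $\sigma\ge\frac12$ by the preconvex bound [B, §1]. ∎

**Remark 6.3.** The exclusion of $t=0$ in the self-dual case comes only from possible real poles near $s=1$, as Theorem 1.1 (2) shows. We do not rule out such poles. For the ninth symmetric power, [KS2] leaves open even the possibility of a simple zero at $s=1$, and our results do not decide this.
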